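\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\img}{\mathbf{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\Lsp}{\mathscr{L}}
\newcommand{\Csp}{\mathscr{C}}
\newcommand{\Io}{\mathbf{I}}
\newcommand{\Ao}{\mathcal{A}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Dio}{\mathcal{D}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Ptt}{\widetilde{\mathcal{P}}}
\newcommand{\Qo}{\mathcal{Q}}
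\newcommand{\So}{\mathcal{S}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\va}{{\vec\alpha}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cEM}{\gamma_{\mathrm{EM}}}
\newcommand{\betaf}{\beta_{\mathrm{fine}}}
\newcommand{\betaC}{\beta_\star}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\normo}[1]{\Vert #1\Vert_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Moments of the critical 2D SHE by dominated convergence]
{Moments of the critical 2D SHE by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional stochastic heat equation with spatially mollified noise and
coupling constant in the critical window. Gu, Quastel, and Tsai proved that its fixed-time
correlation functions of every order converge to a limit given by an explicit semigroup.
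We give a short, self-contained proof of their theorem that does not pass through the
many-body resolvent. There are two ingredients.
First, in Fourier variables, each diagram is dominated, locally uniformly in time and uniformly in
the mollification, by a kernel that one Cauchy--Schwarz inequality controls.
Second, by positivity, the two-body problem enters only through a scalar Laplace transform.
The theorem then follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{s.intro}

This paper concerns the Stochastic Heat Equation (SHE) in the plane, formally
\[
	\partial_t Z=\tfrac12\nabla^2Z+\sqrt\beta\,\xi Z,\qquad (t,x)\in\R_+\times\R^2,
\]
with $\xi$ a spacetime white noise. The noise is too rough for the equation to have a classical
meaning, so one regularizes it. Take a nonnegative $\varphi\in\Csp^\infty_{\mathrm c}(\R^2)$ of
integral one, let $\xi_\e$ be the convolution in space of $\xi$ with
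$\e^{-2}\varphi(\cdot/\e)$, and let $Z_\e$ be the mild It\^o solution of
\begin{equation}\label{e.she}
	\partial_t Z_\e=\tfrac12\nabla^2Z_\e+\sqrt{\beta_\e}\,\xi_\e Z_\e,
	\qquad Z_\e(0,\cdot)=Z_\ic\in\Lsp^2(\R^2).
\end{equation}
The spatial covariance of $\xi_\e$ is $\delta_\e(x):=\e^{-2}\Phi(x/\e)$, where
$\Phi(x):=\int\varphi(x+y)\varphi(y)\,\d y$. We work in the critical window
\begin{equation}\label{e.beta}
	\beta_\e:=\frac{2\pi}{|\log\e|}+\frac{2\pi\betaf}{|\log\e|^2},
\end{equation}
with $\betaf\in\R$ fixed and $\e$ small enough that $\beta_\e>0$.
The $n$-point correlation function of $Z_\e$ evolves by the semigroup $\Qo_{\e,t}:=e^{-t\Ho_\e}$
of the mollified delta Bose gas,
\[
	\Ho_\e:=-\frac12\sum_{i=1}^n\nabla_i^2-\beta_\e\sum_{i<j}\delta_\e(x_i-x_j),
\]
and the problem is to find the limit of this semigroup as $\e\to0$.

The limit was found for $n=2$ in \cite{BC98}, building on \cite[Chapter~I.5]{AGHH88}, and for
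$n=3$ in \cite{CSZ19}. Gu, Quastel, and Tsai \cite{GQT21} treated all $n$. Following
\cite{Raj99,DR04}, and using an inequality of \cite{DFT94}, they prove that the resolvent of
$\Ho_\e$ converges. They then construct a series of diagrams, verify its semigroup property by an
identity for a special function, and match its Laplace transform with the limiting resolvent.
The limiting moments have since been used to characterize \cite{Tsa24} the stochastic heat flow
of \cite{CSZ23}.

Several later works return to this convergence. Norm convergence of the resolvents is proved in
\cite{GH22}. The work \cite{Che24} obtains pointwise convergence for bounded data through the
excursion theory of the Bessel process, and \cite{Sur26} carries the resolvent method over to
continuous-time polymers. Closest to the present paper is \cite{ST25}, which extends \cite{GQT21}
to weighted spaces. It expands $\Qo_{\e,t}$ in diagrams directly in time, and bounds them through a
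pointwise estimate on the two-body operator, obtained by contour integration. For the convergence
itself it relies on \cite{GQT21}.

Here we stay at fixed time and pass to the limit in each diagram by dominated convergence.
To state the result we need some notation. With $\cEM$ the Euler--Mascheroni constant, put
\begin{gather}
	\label{e.betaC}
	\betaC:=2(\log2+\betaf-\beta_\Phi-\cEM),\qquad
	\beta_\Phi:=\int_{\R^4}\Phi(z)\log|z-z'|\,\Phi(z')\,\d z\,\d z',\\
	\label{e.jfn}
	\jfn(t):=\int_0^\infty\frac{t^{a-1}e^{\betaC a}}{\Gamma(a)}\,\d a .
\end{gather}
Let $\hk(t,x):=(2\pi t)^{-1}e^{-|x|^2/(2t)}$ be the heat kernel on $\R^2$. Let $\Pt_t$ be the heat
semigroup on $\R^{2n}$, with kernel $P(t,x):=\prod_i\hk(t,x_i)$. On functions of
$y=(y_2,\ldots,y_n)\in\R^{2n-2}$, define
\[
	\Ptt_t:=e^{\frac t4\nabla_2^2+\frac t2\sum_{i=3}^n\nabla_i^2},
	\qquad \Pt^{\mathcal J}_t:=\jfn(t)\,\Ptt_t,
\]
and write $\widetilde P(t,y)$ for the kernel of $\Ptt_t$.

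A \textbf{pair} is a subset $\alpha=\{i<j\}$ of $\{1,\ldots,n\}$. There are $N:=n(n-1)/2$ of them.
For $r\in\R^2$ and $y\in\R^{2n-2}$, let $S_\alpha(r,y)\in\R^{2n}$ have $i$-th component
$y_2+r/2$, $j$-th component $y_2-r/2$, and remaining components $y_3,\ldots,y_n$, in this order.
Thus $r$ is the relative position of the pair and $y_2$ is its center of mass. Set
\[
	(\So_{\alpha,r}f)(y):=f(S_\alpha(r,y)),\qquad \So_\alpha:=\So_{\alpha,0}.
\]
These operators and their adjoints will always stand next to a heat operator:
$\So_{\alpha,r}\Pt_\tau$ and $\Pt_\tau\So_{\alpha,r}^*$ have kernel $P(\tau,S_\alpha(r,y)-x)$, and
$\So_{\alpha,r}\Pt_\tau\So^*_{\alpha',r'}$ has kernel
$P(\tau,S_\alpha(r,y)-S_{\alpha'}(r',y'))$.

A \textbf{diagram} of length $m\geq1$ is a sequence of pairs $\va=(\alpha_1,\ldots,\alpha_m)$ with
$\alpha_k\neq\alpha_{k+1}$ for all $k$. Write $\Dgm(n,m)$ for the set of these, and $\Dgm(n)$ for
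the union over $m$. Define
\begin{equation}\label{e.diagram}
	\Dio^\va_t:=\int_{\tau_0+\tau_{1/2}+\cdots+\tau_m=t}
	\Pt_{\tau_0}\prod_{k=1}^m\Big(\So^*_{\alpha_k}\,4\pi\Pt^{\mathcal J}_{\tau_{k-1/2}}\,
	\So_{\alpha_k}\Pt_{\tau_k}\Big)\,\d\vec\tau,
	\qquad
	\Dio^{\Dgm(n)}_t:=\sum_{\va\in\Dgm(n)}\Dio^\va_t .
\end{equation}
Products of operators are read from left to right. The integral is a convolution in nonnegative
times and, as in \cite{GQT21}, is taken at the level of the kernels, which are nonnegative.
The $\Lsp^2$ spaces are complex, $\ip fg:=\int\bar fg$, and $\normo{\cdot}$ is the operator norm.

The following is \cite[Theorem~1.1]{GQT21}.

\begin{theorem}\label{t.main}
Fix $n\geq1$ and $T<\infty$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item\label{t.main.a}
We have $\sum_{\va\in\Dgm(n)}\sup_{t\in[0,T]}\normo{\Dio^\va_t}<\infty$. The operators
$\Qo_t:=\Pt_t+\Dio^{\Dgm(n)}_t$, $t\geq0$, form a strongly continuous semigroup on
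$\Lsp^2(\R^{2n})$. It is norm-continuous on $(0,\infty)$, and $\Dio^{\Dgm(n)}_t$ is
norm-continuous on $[0,\infty)$.
\item\label{t.main.b}
For all $Z_\ic\in\Lsp^2(\R^2)$ and $f\in\Lsp^2(\R^{2n})$, uniformly in $t\in[0,T]$,
\[
	\E\Big[\int_{\R^{2n}}\overline{f(x)}\prod_{i=1}^nZ_\e(t,x_i)\,\d x\Big]
	\longrightarrow\ip{f}{\Qo_tZ_\ic^{\otimes n}}\qquad\text{as }\e\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{GQT21} the semigroup is simply called norm-continuous. This has to be read as in
Part~\ref{t.main.a}. Indeed, $\normo{\Pt_t-\Io}=1$ for every $t>0$, while
$\normo{\Dio^{\Dgm(n)}_t}\to0$ as $t\to0$, so $\Qo_t$ itself is not norm-continuous at $t=0$.
\end{remark}

The proof rests on two observations.

The first concerns the heat factors. In Fourier variables, a diagram contains a convolution in time
of exponentials $e^{-\tau|p^{(k)}|^2/2}$, $k=0,\ldots,m$. We bound it by taking the supremum norm of
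the convolution of the \emph{first and last} factors, and the $\Lsp^1$ norm of all the others. The
two ends of the diagram then produce the denominator $|p^{(0)}|^2+|p^{(m)}|^2$, which is of the
same kind as the interior ones. The resulting kernel is independent of $t$ and $\e$, and one
application of the Cauchy--Schwarz inequality shows that it is bounded on $\Lsp^2$.

The second concerns the repeated collisions of one pair. They add up to a \emph{positive} measure in
the duration of the run and in the initial and final relative positions, and these positions are
$O(\e)$. At fixed momenta the positions are therefore invisible in the limit, and only the
time marginal matters. Its Laplace transform is a scalar, whose limit is a short computation.

As a result, the proof needs no many-body resolvent, no Trotter--Kato theorem, no convergence of
operators on an auxiliary space, and no pointwise estimate on $\jfn$ or on its mollified version.
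The semigroup property is inherited from $\Qo_{\e,t}$. Beyond textbook analysis, we quote only the
Feynman--Kac formula at fixed $\e$ and the expansion of the Bessel function $K_0$ at the origin.

\begin{remark}
Several parts of the argument are borrowed. Grouping repeated collisions is the multiple-scattering
expansion of physics, and Lemma~\ref{l.expansion} restates the expansion of \cite[Section~3]{ST25},
whose resolvent version is in \cite[Section~3]{GQT21}. Lemma~\ref{l.schur} extends the inequality of
\cite[Lemma~3.1]{DFT94} from one interior factor to a whole diagram, and is proved by the classical
weighted argument for Hilbert's inequality \cite[Chapter~IX]{HLP52}; see \cite{CSZ23} for a discrete
relative. The rank-one splitting in Lemma~\ref{l.mass} goes back to \cite[Chapter~I.5]{AGHH88} and
is used in \cite[Section~6]{GQT21}. A Laplace transform of the two-body problem is also central in
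\cite{Che24}. What is new, to our knowledge, is the use of the two observations above to bound the
diagrams and to take their limits at fixed time.
\end{remark}

\subsection*{Outline}
In Section~\ref{s.diagram} we write the mollified and the limiting diagrams in a common form and
pass to Fourier variables. Section~\ref{s.heat} gives the dominating kernel, and
Section~\ref{s.diagonal} gives the convergence at fixed momenta. These are combined in
Section~\ref{s.proof} to prove Theorem~\ref{t.main}. For $n=1$ there are no diagrams and
$\Qo_{\e,t}=\Qo_t=\Pt_t$, so the theorem is just \eqref{e.moment} below. Apart from that formula,
we assume $n\geq2$.

\section{Diagram expansion}
\label{s.diagram}

\subsection{The mollified diagrams}
For fixed $\e>0$, the solution of \eqref{e.she} is given by the Feynman--Kac formula
(see, e.g., \cite{BC98})
\[
	Z_\e(t,x)=\mathbf E_x\Big[Z_\ic(B_t)\exp\Big(\sqrt{\beta_\e}\int_0^t\xi_\e(t-s,B_s)\,\d s
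	-\tfrac12\beta_\e\delta_\e(0)t\Big)\Big],
\]
where $\mathbf E_x$ averages over a planar Brownian motion $B$ started at $x$. Multiply $n$ copies
and average over the Gaussian noise to get
\begin{equation}\label{e.moment}
	\E\Big[\prod_{i=1}^nZ_\e(t,x_i)\Big]
	=\mathbf E_{x_1,\ldots,x_n}\Big[\prod_{i=1}^nZ_\ic(B^i_t)\,
	\exp\Big(\beta_\e\sum_{i<j}\int_0^t\delta_\e(B^i_s-B^j_s)\,\d s\Big)\Big]
	=\big(\Qo_{\e,t}Z_\ic^{\otimes n}\big)(x).
\end{equation}
The same formula for $|Z_\ic|$ justifies Fubini's theorem, here and when testing against
$f\in\Lsp^2(\R^{2n})$. For $\alpha=\{i<j\}$, let $\Vo_\alpha$ be multiplication by the bounded
function $\beta_\e\delta_\e(x_i-x_j)$. Expanding the exponential in \eqref{e.moment} gives
\begin{equation}\label{e.dyson}
	\Qo_{\e,t}=\Pt_t+\sum_{b=1}^\infty\ \sum_{\text{pairs }\eta_1,\ldots,\eta_b}\
	\int_{s_0+\cdots+s_b=t}\Pt_{s_0}\Vo_{\eta_1}\Pt_{s_1}\cdots\Vo_{\eta_b}\Pt_{s_b}\,\d\vec s .
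\end{equation}

We record the consecutive collisions of one pair in a positive measure
$\mu_\e(\d\sigma,\d r,\d r')$ on $[0,\infty)\times\R^2\times\R^2$. For $\e>0$ it is defined by
\begin{equation}\label{e.mu}
	\int F\,\d\mu_\e:=\sum_{\ell=0}^\infty\beta_\e^{\ell+1}\int F(s_1+\cdots+s_\ell,r_0,r_\ell)
	\prod_{k=1}^\ell\hk(2s_k,r_k-r_{k-1})\,\d s_k\prod_{k=0}^\ell\delta_\e(r_k)\,\d r_k ,
\end{equation}
for $F\geq0$, where $s_k\in\R_+$ and $r_k\in\R^2$. The $\ell=0$ term is carried by $\{\sigma=0\}$.
Since $\delta_\e$ is bounded, $\mu_\e$ is finite on $\{\sigma\leq t\}$ for every $t$.
For $\e=0$ we set
\[
	\mu_0(\d\sigma,\d r,\d r'):=4\pi\jfn(\sigma)\,\d\sigma\,\delta_0(\d r)\,\delta_0(\d r'),
\]
with $\delta_0$ the unit mass at the origin. Now, for $\e\geq0$ and $\va\in\Dgm(n,m)$, define
\begin{equation}\label{e.diagram.e}
	\Dio^\va_{\e,t}:=\int\Bo\ \d\vec\tau\prod_{k=1}^m\mu_\e(\d\sigma_k,\d r_k,\d r'_k),
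	\qquad
	\Bo:=\Pt_{\tau_0}\prod_{k=1}^m\Big(\So^*_{\alpha_k,r_k}\Ptt_{\sigma_k}
	\So_{\alpha_k,r'_k}\Pt_{\tau_k}\Big).
\end{equation}
Here $\sigma_1+\cdots+\sigma_m<t$, and the inner integral is the convolution over
$\tau_0+\cdots+\tau_m=t-\sigma_1-\cdots-\sigma_m$. Renaming $\sigma_k$ as $\tau_{k-1/2}$ shows that
$\Dio^\va_{0,t}=\Dio^\va_t$.

\begin{lemma}\label{l.expansion}
For $\e>0$, we have $\Qo_{\e,t}=\Pt_t+\sum_{\va\in\Dgm(n)}\Dio^\va_{\e,t}$, as an identity of
nonnegative kernels.
\end{lemma}

\begin{proof}
Cut each sequence $(\eta_1,\ldots,\eta_b)$ in \eqref{e.dyson} into maximal runs of equal pairs.
The pairs of the successive runs form a diagram, and the lengths of the runs are arbitrary.
Consider a run of $\ell+1$ copies of $\alpha$. The change of variables $x=S_\alpha(r,y)$ preserves
Lebesgue measure, turns $\Vo_\alpha$ into multiplication by $\beta_\e\delta_\e(r)$, and factorizes
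the heat kernel as
\[
	P\big(s,S_\alpha(r,y)-S_\alpha(r',y')\big)=\hk(2s,r-r')\,\widetilde P(s,y-y').
\]
By the semigroup property of $\Ptt$, the operator
$\Vo_\alpha\Pt_{s_1}\Vo_\alpha\cdots\Pt_{s_\ell}\Vo_\alpha$, placed between two heat operators,
therefore acts as
\[
	\beta_\e^{\ell+1}\int\So^*_{\alpha,r_0}\Ptt_{s_1+\cdots+s_\ell}\So_{\alpha,r_\ell}
	\prod_{k=1}^\ell\hk(2s_k,r_k-r_{k-1})\prod_{k=0}^\ell\delta_\e(r_k)\,\d r_k .
\]
Integrating over $s_1,\ldots,s_\ell$ and summing over $\ell$ produces one factor $\mu_\e$ for each
run. All kernels are nonnegative, so Tonelli's theorem permits these rearrangements.
\end{proof}

\subsection{Fourier variables}
We use the unitary Fourier transform
$\hat f(p)=(2\pi)^{-d/2}\int_{\R^d}e^{-\img p\cdot x}f(x)\,\d x$.
For $\alpha=\{i<j\}$ and $p\in\R^{2n}$, put
\[
	\kappa_\alpha(p):=\tfrac12(p_i-p_j)\in\R^2,\qquad
	q_\alpha(p):=\big(p_i+p_j,(p_l)_{l\notin\alpha}\big)\in\R^{2n-2}.
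\]
Then $\d p=\d\kappa_\alpha\,\d q_\alpha$ and
$p\cdot S_\alpha(r,y)=\kappa_\alpha(p)\cdot r+q_\alpha(p)\cdot y$. By Fourier inversion,
\begin{equation}\label{e.S.fourier}
	\widehat{\So_{\alpha,r}f}(q)=\int_{q_\alpha(p)=q}e^{\img\kappa_\alpha(p)\cdot r}\hat f(p)\,
	\frac{\d\kappa_\alpha}{2\pi},
	\qquad
	\widehat{\So^*_{\alpha,r}g}(p)=\frac{e^{-\img\kappa_\alpha(p)\cdot r}}{2\pi}\,
	\hat g(q_\alpha(p)),
\end{equation}
for Schwartz functions $f,g$. The operators $\Pt_\tau$ and $\Ptt_\sigma$ are the Fourier multipliers
$e^{-\tau|p|^2/2}$ and $e^{-\sigma E(q)}$, where $E(q):=\frac14|q_2|^2+\frac12\sum_{i\geq3}|q_i|^2$.
The Cauchy--Schwarz inequality in $\kappa_\alpha$ shows that $\So_{\alpha,r}\Pt_\tau$ is bounded on
$\Lsp^2$ for $\tau>0$. Splitting the interior heat operators in half, we see that $\Bo$ is a product
of bounded operators whenever all $\tau_k>0$.

Fix $\va\in\Dgm(n,m)$, and let $p^{(k)}\in\R^{2n}$ be the momentum carried by $\Pt_{\tau_k}$.
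By \eqref{e.S.fourier}, these momenta range over the linear space
\[
	\Omega:=\big\{\bp=(p^{(0)},\ldots,p^{(m)}):\
	q_{\alpha_k}(p^{(k-1)})=q_{\alpha_k}(p^{(k)}),\ k=1,\ldots,m\big\}.
\]
In words, the $k$-th run conserves the total momentum of the pair $\alpha_k$ and the momentum of
every other particle. Abbreviate
\[
	\kappa_k:=\kappa_{\alpha_k}(p^{(k-1)}),\qquad
	\kappa'_k:=\kappa_{\alpha_k}(p^{(k)}),\qquad
	E_k:=E\big(q_{\alpha_k}(p^{(k)})\big)\geq0 .
\]
Since $\d p^{(k-1)}\d\kappa'_k=\d q_{\alpha_k}\d\kappa_k\d\kappa'_k=\d p^{(k)}\d\kappa_k$, the space
$\Omega$ carries the measure
\begin{equation}\label{e.measure}
	\d\bp:=\d p^{(0)}\prod_{k=1}^m\d\kappa'_k=\d p^{(m)}\prod_{k=1}^m\d\kappa_k .
\end{equation}
Composing the factors of $\Bo$ gives, for $f,g\in\Lsp^2(\R^{2n})$,
\begin{equation}\label{e.B}
	\ip f{\Bo g}=\int_\Omega\overline{\hat f(p^{(0)})}\,\hat g(p^{(m)})
	\prod_{k=0}^me^{-\frac12\tau_k|p^{(k)}|^2}
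	\prod_{k=1}^me^{-\sigma_kE_k-\img\kappa_k\cdot r_k+\img\kappa'_k\cdot r'_k}\,
	\frac{\d\bp}{(2\pi)^{2m}} .
\end{equation}
This integral converges absolutely: taking moduli only replaces $\hat f,\hat g$ by
$|\hat f|,|\hat g|$ and sets $r_k=r'_k=0$.

We now integrate the two products in \eqref{e.B} at fixed $\bp$. Define
\begin{gather}
	\label{e.h}
	h:=h_0*\cdots*h_m,\qquad h_k(\tau):=e^{-\frac12\tau|p^{(k)}|^2}\ind_{\{\tau\geq0\}},\\
	\label{e.rho}
	\rho_\e:=\nu_{\e,1}*\cdots*\nu_{\e,m},\qquad
	\nu_{\e,k}(\d\sigma):=e^{-\sigma E_k}\int_{(r,r')\in\R^4}
	e^{-\img\kappa_k\cdot r+\img\kappa'_k\cdot r'}\mu_\e(\d\sigma,\d r,\d r').
\end{gather}
Because $m\geq1$, the function $h$ is continuous on $\R$ and vanishes on $(-\infty,0]$.
As Proposition~\ref{p.bound} will confirm, the kernel of $\Dio^\va_{\e,t}$ in Fourier variables is
$(2\pi)^{-2m}$ times
\begin{equation}\label{e.Lambda}
	\Lambda_\e(t,\bp):=\int_{[0,t]}h(t-\sigma)\,\rho_\e(\d\sigma).
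\end{equation}
The next two sections treat $h$ and $\rho_\e$, respectively.

\section{Incoming, outgoing, and off-diagonal factors}
\label{s.heat}

In the terminology of \cite{GQT21}, $h_0$ and $h_m$ come from the outgoing and incoming operators,
and $h_1,\ldots,h_{m-1}$ from the off-diagonal ones. We have $0\leq h_k\leq1$ and
$\int h_k=2/|p^{(k)}|^2$. Hence
\[
	\sup\,(h_0*h_m)\leq\min\Big\{\frac2{|p^{(0)}|^2},\frac2{|p^{(m)}|^2}\Big\}
	\leq\frac4{|p^{(0)}|^2+|p^{(m)}|^2}.
\]
Convolving with the remaining factors gives
\begin{equation}\label{e.W}
	\sup h\leq2^{m+1}W(\bp),\qquad
	W(\bp):=\frac1{|p^{(0)}|^2+|p^{(m)}|^2}\prod_{k=1}^{m-1}\frac1{|p^{(k)}|^2}.
\end{equation}
The next lemma is the only place where the condition $\alpha_k\neq\alpha_{k+1}$ enters an estimate.

\begin{lemma}\label{l.schur}
For $\va\in\Dgm(n,m)$ and nonnegative $F,G\in\Lsp^2(\R^{2n})$,
\[
	\int_\Omega F(p^{(0)})\,G(p^{(m)})\,W(\bp)\,\d\bp\leq\pi^{2m}\norm F\,\norm G .
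\]
\end{lemma}

\begin{proof}
For $1\leq k\leq m-1$, choose particles $i_k\in\alpha_k\setminus\alpha_{k+1}$ and
$j_k\in\alpha_{k+1}\setminus\alpha_k$. Choose also $i_m\in\alpha_m$ and $j_0\in\alpha_1$. Set
\[
	u_k:=p^{(k)}_{i_k}\quad(1\leq k\leq m),\qquad
	v_k:=p^{(k)}_{j_k}\quad(0\leq k\leq m-1),\qquad v_m:=v_0 .
\]
Then $W\leq\prod_{k=1}^m(|u_k|^2+|v_k|^2)^{-1}$. By the Cauchy--Schwarz inequality, the square of
the integral in the lemma is at most $I\,I'$, where
\[
	I:=\int_\Omega F(p^{(0)})^2\prod_{k=1}^m\frac{|v_k|}{|u_k|(|u_k|^2+|v_k|^2)}\,\d\bp,
	\qquad
	I':=\int_\Omega G(p^{(m)})^2\prod_{k=1}^m\frac{|u_k|}{|v_k|(|u_k|^2+|v_k|^2)}\,\d\bp .
\]
We evaluate both with the identity, valid for $v\in\R^2\setminus\{0\}$,
\begin{equation}\label{e.hilbert}
	\int_{\R^2}\frac{|v|\,\d u}{|u|(|u|^2+|v|^2)}
	=2\pi\int_0^\infty\frac{|v|\,\d s}{s^2+|v|^2}=\pi^2 .
\end{equation}

For $I$, read the diagram from left to right. Since $i_k\in\alpha_k$, the vector $u_k$ equals
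$\pm\kappa'_k$ plus a function of $p^{(k-1)}$. So $(p^{(0)},u_1,\ldots,u_m)$ are coordinates on
$\Omega$ in which $\d\bp$ is Lebesgue measure, and $p^{(k)}$ depends only on
$p^{(0)},u_1,\ldots,u_k$. For $1\leq k\leq m-1$ we have $j_k\notin\alpha_k$, so
$v_k=p^{(k-1)}_{j_k}$. Also, $v_m$ is a component of $p^{(0)}$. Thus, for each $k\geq1$, $v_k$
depends only on $p^{(0)},u_1,\ldots,u_{k-1}$. Integrating over $u_m,u_{m-1},\ldots,u_1$ in this
order, by \eqref{e.hilbert}, gives $I=\pi^{2m}\norm F^2$.

For $I'$, read from right to left, using the second expression in \eqref{e.measure}. Since
$j_k\in\alpha_{k+1}$, the coordinates are now $(p^{(m)},v_{m-1},\ldots,v_0)$. For
$1\leq k\leq m-1$ we have $i_k\notin\alpha_{k+1}$, so $u_k=p^{(k+1)}_{i_k}$ depends only on
$p^{(m)}$ and $v_{k+1},\ldots,v_{m-1}$. Also, $u_m$ is a component of $p^{(m)}$. Integrating over
$v_0$, which appears only in the factor $k=m$, and then over $v_1,\ldots,v_{m-1}$ in this order,
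gives $I'=\pi^{2m}\norm G^2$.

Each $u_k$ and each $v_k$ is a coordinate in one of the two systems, so all of them are nonzero
almost everywhere, as the argument requires.
\end{proof}

\section{Diagonal factors}
\label{s.diagonal}

Apart from its support, all we need to know about $\mu_\e$ is the scalar
\[
	M_\e(\lambda):=\int e^{-\lambda\sigma}\,\mu_\e(\d\sigma,\d r,\d r').
\]
For $\e=0$, using $\int_0^\infty e^{-\lambda\sigma}\sigma^{a-1}\d\sigma=\Gamma(a)\lambda^{-a}$ in
\eqref{e.jfn} gives
\begin{equation}\label{e.M0}
	M_0(\lambda)=4\pi\int_0^\infty e^{\betaC a}\lambda^{-a}\,\d a=\frac{4\pi}{\log\lambda-\betaC},
	\qquad\lambda>e^{\betaC}.
\end{equation}

\begin{lemma}\label{l.mass}
There exists $\lambda_0>e^{\betaC}$ such that, for each $\lambda\geq\lambda_0$, we have
$M_\e(\lambda)\to M_0(\lambda)$ as $\e\to0$.
\end{lemma}

\begin{proof}
We use two standard facts about the modified Bessel function $K_0$
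\cite[(10.32.10), (10.31.2)]{DLMF}:
\[
	\int_0^\infty e^{-\lambda s}\hk(2s,r)\,\d s=\tfrac1{2\pi}K_0(\sqrt\lambda\,|r|),
	\qquad K_0(s)=-\log\tfrac s2-\cEM+o(1)\quad\text{as }s\downarrow0 .
\]
Work in $\Lsp^2(\R^2,\Phi(z)\d z)$, where the constant function $\ind$ is a unit vector, and let
$\Pi$ be the orthogonal projection onto it. Let $\Go_\e$ and $\Ao$ be the operators on this space
with kernels $\frac1{2\pi}K_0(\e\sqrt\lambda\,|z-z'|)$ and $-\frac1{2\pi}\log|z-z'|$. The latter is
Hilbert--Schmidt, and $\ip\ind{\Ao\ind}=-\beta_\Phi/(2\pi)$. Substituting $r_k=\e z_k$ in
\eqref{e.mu} gives
\begin{equation}\label{e.M.series}
	M_\e(\lambda)=\sum_{\ell=0}^\infty\beta_\e^{\ell+1}\ip\ind{\Go_\e^\ell\ind}.
\end{equation}
As $\Phi$ has compact support, the expansion of $K_0$ yields
\[
	\Go_\e=L_\e\Pi+\Ao_\e,\qquad
	L_\e:=\tfrac1{2\pi}\big(|\log\e|-\tfrac12\log\lambda+\log2-\cEM\big),\qquad
	\normo{\Ao_\e-\Ao}\to0 .
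\]
By \eqref{e.beta}, $\beta_\e^{-1}=\frac1{2\pi}(|\log\e|-\betaf)+o(1)$. So, by \eqref{e.betaC},
\[
	c_\e:=\beta_\e^{-1}-L_\e-\ip\ind{\Ao_\e\ind}\longrightarrow\frac{\log\lambda-\betaC}{4\pi}.
\]
Define $\lambda_0$ by $\log\lambda_0-\betaC=8\pi(\normo\Ao+1)$, and fix $\lambda\geq\lambda_0$.
For small $\e$ we have $L_\e>0$ and
\[
	\beta_\e^{-1}-\normo{\Go_\e}\geq c_\e-2\normo{\Ao_\e}\geq1 .
\]
Hence $w:=\sum_{\ell\geq0}\beta_\e^{\ell+1}\Go_\e^\ell\ind$ converges, with $\norm w\leq1$.
Write $M:=M_\e(\lambda)$. Then $M=\ip\ind w$ by \eqref{e.M.series}, and
\begin{equation}\label{e.w}
	\beta_\e^{-1}w=\ind+\Go_\e w=(1+L_\e M)\ind+\Ao_\e w .
\end{equation}
Applying $\Io-\Pi$ to \eqref{e.w} gives $\norm{w-M\ind}\leq\beta_\e\normo{\Ao_\e}\to0$.
Pairing \eqref{e.w} with $\ind$ then gives
\[
	c_\e M=1+\ip\ind{\Ao_\e(w-M\ind)}\longrightarrow1 .
\]
In view of \eqref{e.M0}, this proves the lemma.
\end{proof}

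\begin{lemma}\label{l.pointwise}
For each $\va\in\Dgm(n,m)$, $\bp\in\Omega$, and $T<\infty$,
\[
	\Delta_\e(\bp):=\sup_{t\in[0,T]}|\Lambda_\e(t,\bp)-\Lambda_0(t,\bp)|\longrightarrow0
	\qquad\text{as }\e\to0 .
\]
\end{lemma}

\begin{proof}
On the support of $\mu_\e$ we have $|r|,|r'|\leq\e\max\{|z|:z\in\operatorname{supp}\Phi\}$.
With $\bp$ fixed, the phase factor in \eqref{e.rho} is thus $1+O(\e)$, uniformly on this support.
Since $\mu_\e$ is positive, Lemma~\ref{l.mass} gives, for every $\lambda\geq\lambda_0$,
\[
	\int e^{-\lambda\sigma}\rho_\e(\d\sigma)
	=\prod_{k=1}^m(1+O(\e))\,M_\e(\lambda+E_k)
	\longrightarrow\prod_{k=1}^mM_0(\lambda+E_k)=\int e^{-\lambda\sigma}\rho_0(\d\sigma).
\]

We conclude as in the continuity theorem for Laplace transforms. Let $\Csp_0$ be the space of
continuous functions on $[0,\infty)$ that vanish at infinity, with the supremum norm. The functionals
$\psi\mapsto\int\psi(\sigma)e^{-\lambda_0\sigma}\rho_\e(\d\sigma)$ on $\Csp_0$ have norm at most
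$M_\e(\lambda_0)^m$, which stays bounded as $\e\to0$. We have just shown that they converge to the
$\e=0$ functional on $e^{-s\sigma}$ for each $s>0$. These functions span a dense subspace by the
Stone--Weierstrass theorem. The functionals therefore converge on all of $\Csp_0$, uniformly on
compact sets. Finally, $h$ is continuous and vanishes on $(-\infty,0]$, so the functions
$\psi_t(\sigma):=e^{\lambda_0\sigma}h(t-\sigma)$, $t\in[0,T]$, form a compact subset of $\Csp_0$.
The value of the functional at $\psi_t$ is $\Lambda_\e(t,\bp)$.
\end{proof}

\section{Convergence of the semigroup}
\label{s.proof}

We first bound the mollified and the limiting diagrams together.

\begin{proposition}\label{p.bound}
Let $\e\geq0$ and $\lambda>0$ be such that $M_\e(\lambda)<\infty$. For $\va\in\Dgm(n,m)$ and
$t\geq0$,
\begin{equation}\label{e.bound}
	|\Lambda_\e(t,\bp)|\leq2^{m+1}e^{\lambda t}M_\e(\lambda)^m\,W(\bp),
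	\qquad
	\normo{\Dio^\va_{\e,t}}\leq2e^{\lambda t}\big(\tfrac12M_\e(\lambda)\big)^m .
\end{equation}
Moreover, for $f,g\in\Lsp^2(\R^{2n})$,
\begin{equation}\label{e.D.fourier}
	\ip f{\Dio^\va_{\e,t}g}=\int_\Omega\overline{\hat f(p^{(0)})}\,\Lambda_\e(t,\bp)\,
	\hat g(p^{(m)})\,\frac{\d\bp}{(2\pi)^{2m}} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\bp$, and integrate the modulus of the two products in \eqref{e.B} over the variables in
\eqref{e.diagram.e}. The second product has modulus at most one. The $\vec\tau$ integral of the
first is $h(t-\sigma_1-\cdots-\sigma_m)$, which is at most $2^{m+1}W(\bp)$ by \eqref{e.W}. The set
$\{\sigma_1+\cdots+\sigma_m\leq t\}$ has $\mu_\e^{\otimes m}$-measure at most
$e^{\lambda t}M_\e(\lambda)^m$. This gives the first bound in \eqref{e.bound}.

Now integrate also over $\bp$. By Lemma~\ref{l.schur}, the modulus of the integrand in \eqref{e.B},
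integrated over all variables, is at most
\[
	(2\pi)^{-2m}\cdot2^{m+1}e^{\lambda t}M_\e(\lambda)^m\cdot\pi^{2m}\norm f\,\norm g
	=2e^{\lambda t}\big(\tfrac12M_\e(\lambda)\big)^m\norm f\,\norm g .
\]
Taking $f,g\geq0$ shows that the nonnegative kernel \eqref{e.diagram.e} defines a bounded operator
that obeys the second bound in \eqref{e.bound}. Fubini's theorem then gives \eqref{e.D.fourier}.
\end{proof}

\subsection*{Proof of Theorem~\ref{t.main}}
\emph{Step 1: summing the diagrams.}
By \eqref{e.M0}, we can fix $\lambda\geq\lambda_0$ with $M_0(\lambda)<1/N$. By Lemma~\ref{l.mass},
there is $\e_0>0$ such that $M_\e(\lambda)\leq1/N$ for all $\e\in[0,\e_0]$. There are at most $N^m$
diagrams of length $m$, so \eqref{e.bound} gives
\begin{equation}\label{e.sum}
	\sum_{\va\in\Dgm(n,m)}\ \sup_{t\in[0,T]}\normo{\Dio^\va_{\e,t}}\leq2^{1-m}e^{\lambda T},
	\qquad\e\in[0,\e_0].
\end{equation}
For $\e=0$ this is the first claim of Part~\ref{t.main.a}.

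\smallskip
\emph{Step 2: the limit $\e\to0$.}
Fix $g\in\Lsp^2(\R^{2n})$ and $\va\in\Dgm(n,m)$. Using the coordinates
$(p^{(0)},\kappa'_1,\ldots,\kappa'_m)$ on $\Omega$, put
\[
	R_\e(p^{(0)}):=\int\Delta_\e(\bp)\,|\hat g(p^{(m)})|\prod_{k=1}^m\d\kappa'_k,
	\qquad
	R(p^{(0)}):=\int W(\bp)\,|\hat g(p^{(m)})|\prod_{k=1}^m\d\kappa'_k .
\]
By \eqref{e.D.fourier},
$\sup_{t\in[0,T]}\norm{(\Dio^\va_{\e,t}-\Dio^\va_t)g}\leq\norm{R_\e}$.
By Lemma~\ref{l.schur} and duality, $R\in\Lsp^2(\R^{2n})$; in particular, $R$ is finite almost
everywhere. By \eqref{e.bound}, $\Delta_\e\leq CW$ for $\e\leq\e_0$, with $C$ independent of $\e$
and $\bp$, and by Lemma~\ref{l.pointwise}, $\Delta_\e\to0$ pointwise. Dominated convergence in the
$\kappa'_k$ gives $R_\e\to0$ almost everywhere. Since $R_\e\leq CR$, dominated convergence in
$p^{(0)}$ gives $\norm{R_\e}\to0$.

Thus each diagram converges, and \eqref{e.sum} controls the tail of the series uniformly in $\e$.
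By Lemma~\ref{l.expansion},
\begin{equation}\label{e.strong}
	\sup_{t\in[0,T]}\norm{\Qo_{\e,t}g-\Qo_tg}\longrightarrow0,\qquad g\in\Lsp^2(\R^{2n}).
\end{equation}
Taking $g=Z_\ic^{\otimes n}$ and using \eqref{e.moment} proves Part~\ref{t.main.b}.

\smallskip
\emph{Step 3: the semigroup property and continuity.}
For each $\e>0$, the operators $\Qo_{\e,t}$ form a strongly continuous semigroup of self-adjoint
operators, and by \eqref{e.sum} they are bounded uniformly over $\e\leq\e_0$ and $t\leq T$.
By \eqref{e.strong}, with $T$ arbitrary, the identity $\Qo_{\e,s}\Qo_{\e,t}=\Qo_{\e,s+t}$, the
self-adjointness, and the strong continuity all pass to the limit. Consequently $\Qo_t=e^{-t\Ho}$
for a self-adjoint operator $\Ho$ that is bounded below, and the spectral theorem shows that $\Qo_t$
is norm-continuous on $(0,\infty)$. The same holds for $\Pt_t$, and hence for the difference
$\Dio^{\Dgm(n)}_t$. It remains to consider $t=0$, where $\Dio^{\Dgm(n)}_0=0$. For small $t>0$, apply
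\eqref{e.bound} with $\e=0$ and with $1/t$ in place of $\lambda$. By \eqref{e.M0},
\[
	\normo{\Dio^{\Dgm(n)}_t}\leq2e\sum_{m=1}^\infty\Big(\frac{2\pi N}{|\log t|-\betaC}\Big)^m
	\longrightarrow0\qquad\text{as }t\to0 .
\]
This completes the proof of Part~\ref{t.main.a}. \qed

\begin{remark}
Taking the Laplace transform of \eqref{e.strong} recovers the strong resolvent convergence
$\Ho_\e\to\Ho$ of \cite{GQT21}. Also, the bounds \eqref{e.bound} for $\e=0$ are summable over
diagrams as soon as $\log\lambda>\betaC+2\pi N$, so $\Ho\geq-e^{\betaC+\pi n(n-1)}$. This has the
same order in $n$ as the bounds of \cite{DFT94,GQT21}. A much sharper bound for large $n$, of the
form $-e^{Cn\log n}$, is obtained in \cite{LW26}.
\end{remark}

\end{document}
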